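\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=blue,linktocpage]{hyperref}

\setlist[enumerate]{label=\textnormal{(\Alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\free}{F}
\DeclareMathOperator{\lat}{L}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\ZZ}{Z}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rAnn}{Ann_r}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

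\begin{document}

\title[Unitriangular factorization in continuous rings]{Unitriangular factorization and Steinhaus property for unit groups of continuous rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, with better constants, of the decomposition theorem and the automatic continuity theorem of Bernard and Schneider. For a non-discrete irreducible, continuous ring $R$, block Gaussian elimination writes every unit as a product of four unitriangular elements. It follows that $\GL(R)$ is the cube of one explicit conjugacy class. Hence every unit is a product of $6$ locally special involutions, of $2$ commutators, and of $3$ values of any given non-trivial word. The commutator bound implies that $\GL(R)$ is $18$-Steinhaus in the rank topology. No approximation by algebraic or matricial elements is needed.
\end{abstract}

\subjclass[2020]{16E50, 20E45, 22A05, 06C20}
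\keywords{Continuous ring, unitriangular factorization, involution width, commutator width, verbal width, Steinhaus property, automatic continuity}

\maketitle

\tableofcontents

\section{Introduction}\label{section:introduction}

This note concerns the group $\GL(R)$ of units of an irreducible, continuous ring~$R$. Von Neumann~\cite{VonNeumannBook} introduced these rings to coordinatize his continuous geometries. He showed that each of them carries a canonical rank function with values in $[0,1]$, and that the associated metric is complete. The topology of this metric, the \emph{rank topology}, is discrete just for the matrix rings over division rings. Among the non-discrete examples are the ring of operators affiliated with a $\mathrm{II}_{1}$ factor and, for every field $K$, the rank completion of the union of the rings $\M_{2^{n}}(K)$.

Bernard and Schneider~\cite[Theorem~1.1]{BernardSchneider} proved that, in the non-discrete case, every unit is a product of seven factors of a particular kind. These factors are \emph{simply special} or \emph{locally special}, which means that they are given by one matrix, or by an orthogonal sequence of matrices, of determinant one over the center (Definition~\ref{definition:special}). Their proof starts from the theorem of von Neumann and Halperin~\cite{Halperin62} on the density of algebraic elements. It then places every algebraic element in a finite product of matrix algebras, deduces that the simply special elements are dense in $\GL(R)$, and passes from approximation to equality by a method of Fathi~\cite{Fathi}. We give a direct proof that uses none of these four steps and yields a stronger statement.

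\begin{thm}[Theorem~\ref{theorem:decomposition}]\label{theorem:decomposition.introduction}
Let $R$ be a non-discrete irreducible, continuous ring. There is a product $p$ of two locally special involutions such that every $a \in \GL(R)$ is a product of three conjugates of $p$. Thus $a$ is a product of six locally special involutions. In particular,
\[
	a \, = \, bu_{1}v_{1}v_{2}u_{2}v_{3}v_{4}
\]
with $b$ simply special (indeed $b=1$), with $u_{1},u_{2}$ locally special, and with $v_{1},\ldots,v_{4}$ locally special involutions.
\end{thm}

The last assertion is~\cite[Theorem~1.1]{BernardSchneider}. For the proof, we view the elements of $R$ as infinite block matrices, with diagonal blocks of ranks $\frac{1}{2},\frac{1}{4},\frac{1}{8},\ldots$, and make two observations. First, Gaussian elimination converges, because its $n$-th step takes place in a corner of rank $2^{1-n}$. This gives $\GL(R) = U^{-}U^{+}U^{-}U^{+}$ for the two unitriangular groups $U^{\pm}$. Second, a triangular matrix is conjugate to its diagonal part whenever the diagonal blocks are annihilated by pairwise coprime polynomials. It follows that three conjugates of \emph{any} diagonal unit with this property suffice to express every unit, and it only remains to write down a suitable one.

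For a group $G$ and an element $w$ of the free group $\free(m)$ of rank $m$, let $w(G)$ be the image of the word map $G^{m} \to G$. An \emph{involution} is an element whose square is $1$.

\begin{cor}[Theorem~\ref{theorem:width}]\label{corollary:width.introduction}
Let $R$ be a non-discrete irreducible, continuous ring.
\begin{enumerate}
	\item Each unit of $R$ is a product of $6$ involutions.
	\item Each unit of $R$ is a product of $2$ commutators.
	\item $\GL(R) = w(\GL(R))^{3}$ for every non-trivial $w \in \free(m)$.
\end{enumerate}
\end{cor}

The corresponding bounds in~\cite[Corollary~1.2]{BernardSchneider} are $16$, $7$ and $14$, the last one under the assumption that the center is algebraically closed. For an arbitrary center, Schneider~\cite{Schneider} obtained the third bound with $64$ in place of $3$. We do not claim that our constants are optimal.

A subset $W$ of a group is \emph{countably syndetic} if countably many left translates of $W$ cover the group. Following Rosendal and Solecki~\cite{RosendalSolecki}, a topological group is \emph{$k$-Steinhaus} if $W^{k}$ is a neighborhood of $1$ whenever $W = W^{-1}$ is countably syndetic. Such a group has \emph{automatic continuity}, that is, all its homomorphisms to separable topological groups are continuous~\cite[Proposition~2]{RosendalSolecki}. The second main result of Bernard and Schneider~\cite[Theorem~1.3]{BernardSchneider}, which answered questions of Carderi and Thom~\cite{CarderiThom}, is that $\GL(R)$ is $194$-Steinhaus. Its proof requires a study of conjugacy classes of involutions, with a separate treatment of characteristic two. Working with commutators makes this unnecessary.

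\begin{thm}[Theorem~\ref{theorem:steinhaus}]\label{theorem:steinhaus.introduction}
For every irreducible, continuous ring $R$, the group $\GL(R)$ is $18$-Steinhaus in the rank topology. Hence it is $194$-Steinhaus and has automatic continuity.
\end{thm}

The devices that we combine have earlier sources. The factorization $U^{-}U^{+}U^{-}U^{+}$ is known for finite elementary groups of matrices over rings of stable rank one. It goes back to Bass~\cite{Bass} and to Dennis and Vaserstein~\cite{DennisVaserstein}; see also~\cite{VavilovSmolenskySury}. Our Section~\ref{section:factorization} runs the usual induction infinitely often, so that the diagonal remainder disappears in the limit. Trading triangular factors for conjugacy classes is a familiar way to bound widths in matrix groups; see, for instance,~\cite{VasersteinWheland,HuiLarsenShalev,HuangEtAl}. In continuous rings, diagonal blocks annihilated by pairwise comaximal polynomials were used by Thom and Wang~\cite{ThomWang} to show that every element is an additive commutator. In Section~\ref{section:steinhaus}, the twofold diagonal argument is the one used by Rosendal~\cite{Rosendal} and Mann~\cite{Mann} for homeomorphism groups, and the concluding step is that of~\cite[Lemma~11.6]{BernardSchneider}, which follows Kittrell and Tsankov~\cite{KittrellTsankov}. All of these arguments are given in full below. What we quote without proof is the classical dimension theory of continuous rings, the implication from the Steinhaus property to automatic continuity, and, only for Corollary~\ref{corollary:width.introduction}(C), Borel's theorem on word maps.

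The sections proceed as follows. After recalling the dimension theory (Section~\ref{section:continuous.rings}), we prove the unitriangular factorization (Section~\ref{section:factorization}) and convert it into a statement about conjugacy classes (Section~\ref{section:conjugacy.classes}). Theorem~\ref{theorem:decomposition.introduction} and Corollary~\ref{corollary:width.introduction} are deduced in Section~\ref{section:decomposition}, and Theorem~\ref{theorem:steinhaus.introduction} in Section~\ref{section:steinhaus}.

\section{Rank functions and continuous rings}\label{section:continuous.rings}

This section fixes notation and lists the standard facts that we use. Rings are unital. We write $\ZZ(R)$ for the center of a ring $R$ and $\E(R)$ for its set of idempotents, where $e \leq f$ means $ef=fe=e$. Through left multiplication, $R$ is the endomorphism ring of the right module $R$. In this picture the kernel of $a$ is $\rAnn(a) \defeq \{ x \in R \mid ax=0 \}$, and the homomorphisms $eR \to fR$ are the elements of $fRe$, for $e,f \in \E(R)$.

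A ring $R$ is \emph{regular} if $a \in aRa$ for all $a \in R$. Then $\lat(R) \defeq \{ aR \mid a \in R\}$ is a complemented, modular lattice under sum and intersection, and it contains every $\rAnn(a)$. In particular, if $I,J \subseteq L$ are members of $\lat(R)$ with $I \cap J = \{0\}$, then $I$ extends to a complement of $J$ in $L$. A regular ring is \emph{continuous} if $\lat(R)$ is complete and
\[
	I \wedge \bigvee C \, = \, \bigvee\nolimits_{J \in C} (I \wedge J), \qquad I \vee \bigwedge C \, = \, \bigwedge\nolimits_{J \in C} (I \vee J)
\]
for every $I \in \lat(R)$ and every chain $C \subseteq \lat(R)$. A ring is \emph{irreducible} if it is non-zero and is not a direct product of two non-zero rings.

\begin{thm}[von Neumann]\label{theorem:dimension}
Let $R$ be an irreducible, continuous ring. Then $\ZZ(R)$ is a field, and there is a unique strictly increasing map $\delta \colon \lat(R) \to [0,1]$ with $\delta(\{0\}) = 0$, $\delta(R) = 1$ and
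\[
	\delta(I+J) + \delta(I \cap J) \, = \, \delta(I) + \delta(J) \qquad (I,J \in \lat(R)).
\]
With $\rk(a) \defeq \delta(aR)$, the following hold.
\begin{enumerate}
	\item\label{dimension.rank} For all $a,b \in R$, we have $\rk(ab) \leq \min\{\rk(a),\rk(b)\}$, $\rk(a+b) \leq \rk(a)+\rk(b)$ and $\delta(\rAnn(a)) = 1-\rk(a)$. The metric $(a,b) \mapsto \rk(a-b)$ is complete.
	\item\label{dimension.perspective} If $\delta(I) = \delta(J)$, then $I$ and $J$ have a common complement in $\lat(R)$, and hence are isomorphic right modules.
	\item\label{dimension.chains} The map $\delta$ preserves suprema and infima of chains.
	\item\label{dimension.divisible} If $R$ is \emph{non-discrete}, i.e., the metric topology is not discrete, then every $I \in \lat(R)$ contains members of $\lat(R)$ of every dimension in $[0,\delta(I)]$.
	\item\label{dimension.corners} For $0 \ne e \in \E(R)$, the ring $eRe$ is irreducible and continuous, with rank function $\rk/\rk(e)$. It is non-discrete if $R$ is.
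\end{enumerate}
\end{thm}

For this material, see~\cite[Chapters~I.VI, I.VII, II.II and~II.XVII]{VonNeumannBook}; for~\ref{dimension.chains} also \cite[V.2, Satz~2.1]{MaedaBook}, and for~\ref{dimension.corners} also~\cite[Proposition~13.7 and Corollary~13.26]{GoodearlBook}.

By~\ref{dimension.rank}, the ring operations are continuous and the units are precisely the elements of rank $1$. So $\GL(R)$ is closed in $R$. It is a topological group, since the metric is bi-invariant on it. For $e \in \E(R)$ we put, as in~\cite{BernardSchneider},
\[
	\Gamma_{R}(e) \, \defeq \, \GL(R) \cap (1+eRe) \, = \, \GL(eRe) + 1-e .
\]
This subgroup is isomorphic to $\GL(eRe)$ and increases with $e$. Moreover, $g\Gamma_{R}(e)g^{-1} = \Gamma_{R}(geg^{-1})$ for all $g \in \GL(R)$.

\begin{remark}\label{remark:basic}
Let $R$ be a non-discrete irreducible, continuous ring and $K \defeq \ZZ(R)$.
\begin{enumerate}
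	\item\label{basic.idempotents} Let $e \in \E(R)$. Splitting $eR$ by means of Theorem~\ref{theorem:dimension}\ref{dimension.divisible}, we find idempotents $e' \leq e$ of every rank in $[0,\rk(e)]$. By iteration, $e$ is the sum of pairwise orthogonal idempotents $e_{1},e_{2},\ldots$ with $\rk(e_{n}) = 2^{-n}\rk(e)$. Idempotents $e,f$ of equal rank are conjugate, since $eR \cong fR$ and $(1-e)R \cong (1-f)R$ by Theorem~\ref{theorem:dimension}\ref{dimension.perspective}.
	\item\label{basic.matrices} For each $m \geq 1$, the module $R$ is a direct sum of $m$ isomorphic summands~$I$. Thus $R \cong \M_{m}(\End(I))$, which gives a unital $K$-algebra embedding $\M_{m}(K) \to R$. The same holds for every non-zero corner $eRe$ and its center, which contains $Ke$.
	\item\label{basic.sums} By completeness, a series $\sum_{n} x_{n}$ converges whenever $\sum_{n} \rk(x_{n}) < \infty$. In particular, pairwise orthogonal idempotents $e_{1},e_{2},\ldots$ have a sum $e \in \E(R)$, and $(x_{n})_{n} \mapsto \sum_{n} x_{n}$ is a unital $K$-algebra embedding of $\prod_{n} e_{n}Re_{n}$ into $eRe$. This identifies $\prod_{n} \GL(e_{n}Re_{n})$ with a subgroup of $\Gamma_{R}(e)$.
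\end{enumerate}
\end{remark}

\section{Unitriangular factorization}\label{section:factorization}

In this section and the next two, $R$ is a non-discrete irreducible, continuous ring with center $K$. We fix pairwise orthogonal idempotents $e_{1},e_{2},\ldots$ with $\rk(e_{n}) = 2^{-n}$ and put
\[
	s_{n} \, \defeq \, e_{1} + \ldots + e_{n}, \qquad f_{n} \, \defeq \, 1-s_{n} \qquad (n \geq 0).
\]
Then $\rk(f_{n}) = 2^{-n}$, so that $s_{n} \to 1$. The upper unitriangular, lower unitriangular and invertible diagonal elements form the sets
\begin{align*}
	U^{+} \, &\defeq \, \{ x \in R \mid \forall n \geq 1 \colon \, (x-1)e_{n} \in s_{n-1}R \}, \\
	U^{-} \, &\defeq \, \{ x \in R \mid \forall n \geq 1 \colon \, e_{n}(x-1) \in Rs_{n-1} \}, \\
	D \, &\defeq \, \left\{ \textstyle\sum_{n} d_{n} \mid \forall n \geq 1 \colon \, d_{n} \in \GL(e_{n}Re_{n}) \right\} .
\end{align*}

\begin{lem}\label{lemma:groups}
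The sets $U^{+}$ and $U^{-}$ are closed subgroups of $\GL(R)$ normalized by $D$.
\end{lem}

\begin{proof}
The set $U^{+}$ is closed, being defined by the equations $f_{n-1}(x-1)e_{n} = 0$. It consists of those $x$ that preserve each $s_{n}R$ and induce the identity on each $s_{n}R/s_{n-1}R$, so it is closed under products. Any $x \in U^{+}$ maps each $s_{n}R$ bijectively onto itself. Hence $\rk(x) \geq \rk(s_{n})$ for all $n$, so $x$ is a unit, and $x^{-1} \in U^{+}$. Elements of $D$ map each $s_{n}R$ onto itself and therefore normalize $U^{+}$. For $U^{-}$, use right multiplication on the left ideals $Rs_{n}$.
\end{proof}

The following lemma is a single step of Gaussian elimination.

\begin{lem}\label{lemma:elimination}
Let $e \in \E(R)$ have rank $\frac{1}{2}$ and let $f \defeq 1-e$. Then
\[
	\GL(R) \, = \, (1+fRe)(1+eRf)(1+fRe)(1+eRf)\,\Gamma_{R}(f) .
\]
\end{lem}

\begin{proof}
Note that $1+fRe$ and $1+eRf$ are subgroups of $\GL(R)$ normalized by $\Gamma_{R}(f)$. Let $a \in \GL(R)$. By Theorem~\ref{theorem:dimension}\ref{dimension.perspective}, $aeR$ and $fR$ have a common complement~$J$. Choose $z \in fR$ with $e+z \in J$, and put $x \defeq 1+ze \in 1+fRe$. Then $xe = (e+z)e \in J$, so $xeR = J$ by comparison of dimensions. For $b \defeq x^{-1}a$, it follows that $R = beR \oplus eR$. Hence $fbe \colon eR \to fR$ is an isomorphism. Let $c \in eRf$ be its inverse, so that $cbe = e$, and put $y \defeq 1+(e-ebe)c \in 1+eRf$. Then $eybe = e$. In block notation with respect to $1=e+f$, we therefore have
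\[
	yx^{-1}a \, = \, \begin{pmatrix} e & \beta \\ \gamma & \theta \end{pmatrix}
	\, = \, \begin{pmatrix} e & 0 \\ \gamma & f \end{pmatrix}
	\begin{pmatrix} e & 0 \\ 0 & \theta-\gamma\beta \end{pmatrix}
	\begin{pmatrix} e & \beta \\ 0 & f \end{pmatrix} .
\]
The middle factor is a unit, thus lies in $\Gamma_{R}(f)$, and so can be moved to the right.
\end{proof}

\begin{thm}\label{theorem:factorization}
$\GL(R) = U^{-}U^{+}U^{-}U^{+}$.
\end{thm}

\begin{proof}
Let $a_{0} \defeq a \in \GL(R)$. Applying Lemma~\ref{lemma:elimination} successively in the rings $f_{n-1}Rf_{n-1}$, in which $e_{n}$ has rank $\frac{1}{2}$, we obtain
\[
	a_{n-1} \, = \, x_{n,1}x_{n,2}x_{n,3}x_{n,4}\,a_{n} \qquad (n \geq 1)
\]
with $a_{n} \in \Gamma_{R}(f_{n})$, with $x_{n,1},x_{n,3} \in 1+f_{n}Re_{n}$, and with $x_{n,2},x_{n,4} \in 1+e_{n}Rf_{n}$. For $i \in \{0,\ldots,4\}$, define
\[
	y_{0,i} \, \defeq \, 1, \qquad y_{n,i} \, \defeq \, y_{n-1,i}\,x_{n,1}\cdots x_{n,i} \qquad (n \geq 1).
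\]
Since all $x_{n,j}$ belong to $\Gamma_{R}(f_{n-1})$, we have $\rk(y_{n,i}-y_{n-1,i}) \leq 2^{1-n}$. So $y_{i} \defeq \lim_{n} y_{n,i}$ exists in $\GL(R)$. Clearly $y_{0} = 1$. Also $y_{4} = a$, because $a = y_{n,4}a_{n}$ and $a_{n} \to 1$. Thus
\[
	a \, = \, (y_{0}^{-1}y_{1})(y_{1}^{-1}y_{2})(y_{2}^{-1}y_{3})(y_{3}^{-1}y_{4}),
\]
and it suffices to show that $y_{i-1}^{-1}y_{i}$ lies in $U^{-}$ for odd $i$ and in $U^{+}$ for even $i$.

Fix $i$. Let $V_{n}$ be the group of lower (if $i$ is odd) or upper (if $i$ is even) unitriangular block matrices with respect to the finite decomposition $1 = e_{1}+\ldots+e_{n}+f_{n}$. These groups form an increasing sequence in $U^{-}$ or $U^{+}$, respectively. Moreover, $V_{n}$ contains $x_{n,i}$ and is normalized by $\Gamma_{R}(f_{n})$. With $g \defeq x_{n,1}\cdots x_{n,i-1} \in \Gamma_{R}(f_{n-1})$, we have
\[
	y_{n,i-1}^{-1}y_{n,i} \, = \, g^{-1}\bigl(y_{n-1,i-1}^{-1}y_{n-1,i}\bigr)g \cdot x_{n,i} .
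\]
By induction, $y_{n,i-1}^{-1}y_{n,i} \in V_{n}$ for all $n$. As $U^{\pm}$ is closed, the claim follows.
\end{proof}

\section{Products of three conjugates}\label{section:conjugacy.classes}

We now absorb the unitriangular factors into a conjugacy class. The class of an element $p$ in $\GL(R)$ is denoted by $\Cl(p)$.

\begin{definition}\label{definition:separated}
An element $p = \sum_{n} p_{n} \in D$ is \emph{separated} if there are pairwise coprime non-zero polynomials $h_{1},h_{2},\ldots \in K[X]$ with $h_{n}(p_{n}) = 0$ for all $n$. Here and below, polynomials in $p_{n}$ are evaluated in the $K$-algebra $e_{n}Re_{n}$.
\end{definition}

\begin{lem}\label{lemma:diagonalization}
If $p \in D$ is separated, then $U^{+}p \cup U^{-}p \subseteq \Cl(p)$.
\end{lem}

\begin{proof}
Let $x \in U^{+}p$. Then $x$ preserves each $s_{n}R$, and $xe_{n} \in p_{n} + s_{n-1}R$. Consequently,
\begin{equation}\label{eq:triangular}
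	r(x)e_{n} \, \in \, r(p_{n}) + s_{n-1}R \qquad (r \in K[X], \ n \geq 1).
\end{equation}
In particular $h_{n}(x)s_{n}R \subseteq s_{n-1}R$ for every $n$, whence $(h_{1}\cdots h_{n-1})(x)$ annihilates $s_{n-1}R$. By coprimality, there is a multiple $r_{n}$ of $h_{1}\cdots h_{n-1}$ with $r_{n} \equiv 1 \pmod{h_{n}}$. Put
\[
	g \, \defeq \, \sum\nolimits_{n} r_{n}(x)e_{n} .
\]
The series converges, as its $n$-th term has rank at most $2^{-n}$. By~\eqref{eq:triangular}, we have $ge_{n} = r_{n}(x)e_{n} \in e_{n} + s_{n-1}R$, so $g \in U^{+}$ is a unit. Since $r_{n}(x)$ annihilates $s_{n-1}R$,
\[
	xge_{n} \, = \, r_{n}(x)xe_{n} \, = \, r_{n}(x)p_{n} \, = \, ge_{n}p_{n} \, = \, gpe_{n} .
\]
Summation over $n$ gives $xg=gp$. For $x \in U^{-}p = pU^{-}$, the same argument with all products reversed shows that $g \defeq \sum_{n} e_{n}r_{n}(x) \in U^{-}$ satisfies $gx=pg$.
\end{proof}

\begin{thm}\label{theorem:three.conjugates}
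If $p \in D$ is separated, then $\GL(R) = \Cl(p)^{3}$.
\end{thm}

\begin{proof}
By Theorem~\ref{theorem:factorization}, and since $p$ normalizes $U^{+}$ and $U^{-}$,
\[
	\GL(R) \, = \, U^{-}U^{+}U^{-}U^{+}p^{3} \, = \, (U^{-}p)\,U^{+}\,(U^{-}p)(U^{+}p) .
\]
So every unit has the form $xuyz = x \cdot uyu^{-1} \cdot uz$ with $x,y \in U^{-}p$, $u \in U^{+}$ and $z \in U^{+}p$. Each of $x$, $y$ and $uz$ is conjugate to $p$ by Lemma~\ref{lemma:diagonalization}.
\end{proof}

\section{Decomposition into locally special elements}\label{section:decomposition}

The decomposition theorem and the width bounds follow by choosing $p$ suitably in Theorem~\ref{theorem:three.conjugates}. We first recall the terminology.

\begin{definition}[{\cite[Definitions~9.1 and~10.1]{BernardSchneider}}]\label{definition:special}
An element of an irreducible, continuous ring $S$ is \emph{simply special} if it lies in $\phi(\SL_{m}(\ZZ(S)))$ for some $m \geq 1$ and some unital $\ZZ(S)$-algebra embedding $\phi \colon \M_{m}(\ZZ(S)) \to S$. It is \emph{locally special} if it equals
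\[
	\prod\nolimits_{n} (a_{n}+1-e'_{n}) \, = \, \sum\nolimits_{n} a_{n} + 1 - \sum\nolimits_{n} e'_{n}
\]
for a sequence of pairwise orthogonal idempotents $e'_{n} \in S$ and simply special elements $a_{n}$ of $e'_{n}Se'_{n}$.
\end{definition}

Both notions are invariant under conjugation, and $1$ is simply special.

\begin{thm}\label{theorem:decomposition}
There are locally special involutions $v,v' \in \GL(R)$ such that $\GL(R) = \Cl(vv')^{3}$. In particular, every unit of $R$ is a product of six locally special involutions, and so has a decomposition as in Theorem~\ref{theorem:decomposition.introduction}.
\end{thm}

\begin{proof}
Let $q_{n}$ be the $n$-th prime and $h_{n} \defeq 1+X+\ldots+X^{q_{n}-1} \in K[X]$. These polynomials are pairwise coprime. Indeed, for $m \ne n$, a common root $\zeta$ of $h_{m}$ and $h_{n}$ in an extension of $K$ would satisfy $\zeta^{q_{m}} = \zeta^{q_{n}} = 1$. Then $\zeta = 1$, so that both $q_{m}$ and $q_{n}$ would vanish in $K$, which is impossible.

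The class $\xi$ of $X$ in $K[X]/(h_{n})$ is invertible, and $h_{n}(\xi^{-1}) = \xi^{1-q_{n}}h_{n}(\xi) = 0$. So $\xi \mapsto \xi^{-1}$ defines a $K$-algebra automorphism $\sigma$ with $\sigma^{2} = 1$. If $\mu$ denotes multiplication by $\xi$, then $\sigma\mu\sigma = \mu^{-1}$. Thus $\tau \defeq \sigma\mu$ is a linear involution, and $h_{n}(\sigma\tau) = h_{n}(\mu) = 0$. Involutions have determinant $\pm 1$. Hence $\sigma \oplus \sigma$ and $\tau \oplus \tau$ are represented by involutions $S_{n},T_{n} \in \SL_{2(q_{n}-1)}(K)$ with $h_{n}(S_{n}T_{n}) = 0$.

By Remark~\ref{remark:basic}\ref{basic.matrices}, there is a unital embedding $\phi_{n}$ into $e_{n}Re_{n}$ of the algebra of square matrices of size $2(q_{n}-1)$ over $\ZZ(e_{n}Re_{n}) \supseteq Ke_{n}$. Then
\[
	v \, \defeq \, \sum\nolimits_{n} \phi_{n}(S_{n}), \qquad v' \, \defeq \, \sum\nolimits_{n} \phi_{n}(T_{n})
\]
are locally special involutions, and $vv' = \sum_{n} \phi_{n}(S_{n}T_{n})$ is separated. Now apply Theorem~\ref{theorem:three.conjugates}. For the last assertion, take $b=1$ and let the six involutions be $u_{1},v_{1},v_{2},u_{2},v_{3},v_{4}$.
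\end{proof}

Part~\ref{width.words} of the next result uses Borel's theorem~\cite[\S1, Theorem~1]{Borel} in the following case: if $\overline{K}$ is an algebraically closed field and $w \in \free(m)$ is non-trivial, then $w(\SL_{2}(\overline{K}))$ is Zariski dense in $\SL_{2}(\overline{K})$.

\begin{thm}\label{theorem:width}
The following hold.
\begin{enumerate}
	\item\label{width.involutions} Each unit of $R$ is a product of $6$ involutions.
	\item\label{width.commutators} Each unit of $R$ is a product of $2$ commutators.
	\item\label{width.words} $\GL(R) = w(\GL(R))^{3}$ for every non-trivial $w \in \free(m)$.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{width.involutions} This is contained in Theorem~\ref{theorem:decomposition}.

\ref{width.commutators} The element $p \defeq vv'$ from Theorem~\ref{theorem:decomposition} is conjugate to $p^{-1} = vpv$. Hence $\Cl(p)^{2}$ consists of commutators, and $\GL(R) = \Cl(p)^{3}p \subseteq \Cl(p)^{2}\Cl(p)^{2}$.

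\ref{width.words} As $w(\GL(R))$ is invariant under conjugation, by Theorem~\ref{theorem:three.conjugates} it suffices to find a separated element in it. We recursively choose tuples $g_{n} \in \GL(e_{n}Re_{n})^{m}$ and pairwise coprime non-zero $h_{n} \in K[X]$ with $h_{n}(w(g_{n})) = 0$. Then $\sum_{n} w(g_{n}) = w(\sum_{n} g_{n})$ is the required element, by Remark~\ref{remark:basic}\ref{basic.sums}.

Put $k \defeq h_{1}\cdots h_{n-1}$, and let $\overline{K}$ be an algebraic closure of $K$. The condition $\det k(B) \ne 0$ defines a Zariski open set of matrices $B \in \SL_{2}(\overline{K})$, which contains $\diag(t,t^{-1})$ for all but finitely many $t$. By Borel's theorem, $k(w(A))$ is invertible for some tuple $A \in \SL_{2}(\overline{K})^{m}$. The entries of $A$ lie in a finite extension $L$ of $K$. Let $h_{n}$ be the minimal polynomial of $w(A)$ over $K$. It is coprime to $k$: if $d$ divides both, then $d(w(A))$ is invertible, so $h_{n}/d$ annihilates $w(A)$ and $d$ is constant. Finally, let $g_{n}$ be the image of $A$ under unital $K$-algebra embeddings $\M_{2}(L) \to \M_{2[L:K]}(K) \to e_{n}Re_{n}$, the second of which exists by Remark~\ref{remark:basic}\ref{basic.matrices}.
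\end{proof}

\section{Steinhaus property}\label{section:steinhaus}

This section deduces Theorem~\ref{theorem:steinhaus.introduction} from Theorem~\ref{theorem:width}\ref{width.commutators}. We start with a standard diagonal argument.

\begin{lem}\label{lemma:diagonal}
Let $W$ be a symmetric, countably syndetic subset of a group $G$, and let $H = \prod_{n \geq 1} H_{n}$ be a subgroup of $G$ that is a full direct product, with projections~$\pi_{n}$. Then $\pi_{n}(H \cap W^{2}) = H_{n}$ for some $n$.
\end{lem}

\begin{proof}
Write $G = \bigcup_{n \geq 1} c_{n}W$. If for every $n$ there were some $t_{n} \in H_{n} \setminus \pi_{n}(H \cap c_{n}W)$, then $(t_{n})_{n} \in H$ would lie in none of the sets $c_{n}W$. So $\pi_{n}(H \cap c_{n}W) = H_{n}$ for some~$n$. Given $t \in H_{n}$, take $x,y \in H \cap c_{n}W$ with $\pi_{n}(x) = 1$ and $\pi_{n}(y) = t$. Then $x^{-1}y \in H \cap W^{2}$ projects to $t$.
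\end{proof}

\begin{lem}\label{lemma:corner}
Let $R$ be a non-discrete irreducible, continuous ring, and let $W \subseteq \GL(R)$ be symmetric and countably syndetic. Then $\Gamma_{R}(f) \subseteq W^{16}$ for some non-zero $f \in \E(R)$.
\end{lem}

\begin{proof}
Split $1$ into a sequence of non-zero orthogonal idempotents, and apply Lemma~\ref{lemma:diagonal} to the subgroup of $\GL(R)$ given by Remark~\ref{remark:basic}\ref{basic.sums}. We obtain a non-zero $e \in \E(R)$ such that every unit of $eRe$ equals $xe$ for some $x \in W^{2}$ commuting with $e$. Now split $e$ in the same way, and apply Lemma~\ref{lemma:diagonal} to the resulting subgroup of $\Gamma_{R}(e) \leq \GL(R)$. We obtain a non-zero idempotent $f \leq e$ such that every unit of $fRf$ equals $yf$ for some $y \in W^{2} \cap \Gamma_{R}(e)$ commuting with $f$.

Hence, for any $t,t' \in \GL(fRf)$, there are $x,y \in W^{2}$ of the block diagonal form
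\[
	x \, = \, \diag(t,1,\ast), \qquad y \, = \, \diag(t',\ast,1)
\]
with respect to $1 = f + (e-f) + (1-e)$. Their commutator $\diag([t,t'],1,1)$ belongs to $W^{8}$. So $W^{8}$ contains all commutators of $\Gamma_{R}(f)$, and Theorem~\ref{theorem:width}\ref{width.commutators}, applied to $fRf$, gives $\Gamma_{R}(f) \subseteq W^{16}$.
\end{proof}

\begin{lem}\label{lemma:support}
Let $R$ be an irreducible, continuous ring, let $x_{1},x_{2},\ldots \in R$, and let $r \defeq \sum_{n} \rk(x_{n})$. Then there is $e \in \E(R)$ with $\rk(e) \leq 2r$ and $x_{n} \in eRe$ for all $n$.
\end{lem}

\begin{proof}
Put $I \defeq \bigvee_{n} x_{n}R$ and $J \defeq \bigwedge_{n} \rAnn(x_{n})$. By Theorem~\ref{theorem:dimension}\ref{dimension.rank} and~\ref{dimension.chains}, we have $\delta(I) \leq r$ and $\delta(J) \geq 1-r$. Let $J'$ be a complement of $I \cap J$ in $J$. Then $I \cap J' = \{0\}$ and $\delta(J') \geq 1-2r$. Extend $I$ to a complement $I'$ of $J'$ in $R$, and let $e$ be the projection onto $I'$ along $J'$. Then $\rk(e) \leq 2r$, $ex_{n} = x_{n}$ and $x_{n}(1-e) = 0$.
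\end{proof}

\begin{thm}\label{theorem:steinhaus}
For every irreducible, continuous ring $R$, the group $\GL(R)$ is $18$-Steinhaus in the rank topology. Hence it is $194$-Steinhaus and has automatic continuity.
\end{thm}

\begin{proof}
Let $W$ be symmetric, with $\GL(R) = \bigcup_{n \geq 1} c_{n}W$. Since $1 \in W^{2}$, we have $1 \in W^{18} \subseteq W^{194}$. This settles the discrete case, so assume that $R$ is non-discrete and take $f$ as in Lemma~\ref{lemma:corner}.

Suppose that $W^{18}$ is not a neighborhood of $1$. Then there are $t_{n} \in \GL(R) \setminus W^{18}$ with $\rk(t_{n}-1) \leq 2^{-n-1}\rk(f)$ for $n \geq 1$. Lemma~\ref{lemma:support}, applied to the elements $c_{n}t_{n}c_{n}^{-1}-1$, gives $e \in \E(R)$ with $\rk(e) \leq \rk(f)$ and $c_{n}t_{n}c_{n}^{-1} \in \Gamma_{R}(e)$ for all $n$. By Remark~\ref{remark:basic}\ref{basic.idempotents}, $e$ is conjugate to an idempotent below $f$. So $\Gamma_{R}(e) \subseteq g\Gamma_{R}(f)g^{-1}$ for some $g \in \GL(R)$. Choose $n$ with $u \defeq c_{n}^{-1}g \in W$. Then
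\[
	t_{n} \, \in \, u\Gamma_{R}(f)u^{-1} \, \subseteq \, W^{18},
\]
a contradiction. Automatic continuity follows by~\cite[Proposition~2]{RosendalSolecki}.
\end{proof}

\end{document}
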